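\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lri}{\textbf{lri}}
\newcommand{\Raut}{\textbf{Raut}}
\DeclareMathOperator{\mpl}{mpl}
\DeclareMathOperator{\sol}{sl}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Braces and symmetric groups with condition Raut]
{Braces and symmetric groups with condition Raut: sharp bounds for the
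multipermutation level and the solvable length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left brace satisfies condition \Raut{} if the right action of the
corresponding symmetric group is additive. We prove that such a brace is a
solvable group of solvable length at most $3$, whether or not it has finite
multipermutation level. If it is generated by $n$ elements, then its
multipermutation level is finite and at most $\max\{n+2,7\}$. If it has no
elements of additive order two, then it satisfies the stronger condition \lri{}
and has level at most $4$. All these bounds are attained, the second one for
every $n\geq1$. We deduce that every finite solution $(X,r)$ of the Yang--Baxter
equation whose permutation group satisfies \Raut{} is a multipermutation
solution, of level at most $\max\{8,\lceil\log_2\log_2|X|\rceil+2\}$, with
equality for infinitely many values of $|X|$. The earlier bound was $|X|-1$, for
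square-free solutions.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A set-theoretic solution of the Yang--Baxter equation (YBE) is a set $X$ with a
bijection $r$ of $X\times X$ satisfying the braid relation \cite{Dri}. When $r$
is involutive and non-degenerate, one attaches to it a structure group $G(X,r)$
and a permutation group $\Gcal(X,r)$ \cite{ESS}. Both are symmetric groups in the
sense of Takeuchi \cite{LYZ,Ta}, and both are left braces in the sense of Rump
\cite{Ru07}. A basic problem is to decide from these groups whether repeated
retraction reduces $X$ to a point, and in how many steps. This number is the
multipermutation level $\mpl X$. It can be infinite even for a finite square-free
solution \cite{Ve}.

Gateva-Ivanova \cite{GI} showed that symmetric groups and left braces are
equivalent structures, and that a symmetric group of level $m$ has solvable
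length at most $m$. For arbitrary symmetric groups this estimate cannot be
improved, as iterated wreath products show, cf.\ \cite{GIC}. She also gave
criteria for finite level in terms of two conditions on the actions of a
symmetric group upon itself. Condition \lri{} says that the left and the right
actions are mutually inverse. The weaker condition \Raut{} says that the right
action is additive. By \cite[Theorem 8.5]{GI} and its proof, a finite
\emph{square-free} solution whose permutation group satisfies \lri{} has
$\mpl X\leq|X|-1$.

The closest later work that we know is that of Ced\'o, Gateva-Ivanova and
Smoktunowicz \cite{CGS18}. They replaced \lri{} by \Raut{} in this theorem,
keeping the square-free hypothesis and the bound. They proved that $G(X,r)$
satisfies \lri{} exactly when its level is at most $2$. For \emph{two-sided}
braces they translated both conditions into ring identities, showed that \Raut{}
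does not imply \lri{}, and bounded the level of a finitely generated two-sided
brace with \lri{} in terms of the number of generators.

We remove the hypotheses ``square-free'' and ``two-sided'', assume only \Raut{},
and find optimal bounds. Our main result, Theorem \ref{main}, shows that a left
brace $G$ with \Raut{} satisfies
\[
\sol G\leq 3,\qquad\text{and}\qquad
\mpl G\leq\max\{n+2,7\}\ \text{ if $G$ has $n$ generators}.
\]
Here $\sol G$ is the solvable length of the multiplicative group. Thus, in this
class, the bound of \cite{GI} for the solvable length can be replaced by an
absolute constant, and finiteness of the level becomes a conclusion. Large levels
are caused by the prime $2$ alone: without additive $2$-torsion, \Raut{} implies
\lri{} and $\mpl G\leq4$.

Section \ref{prelim} fixes the notation. In Section \ref{reduction} we show that
the failure of the right distributive law in a brace with \Raut{} is very
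limited, and we construct a radical ring which controls Rump's series $G^{(k)}$.
Section \ref{rings} gives the identities of this ring. The main theorem is proved
in Section \ref{mainsec}. In Section \ref{solutions} we apply it to solutions and
lower the bound $|X|-1$ to one of order $\log\log|X|$. Section \ref{examples}
contains the examples which prove sharpness, among them a one-generator brace of
order $128$ and level $7$.

\section{Preliminaries on solutions and braces}\label{prelim}

By a \emph{solution} we mean a non-degenerate involutive set-theoretic solution
$(X,r)$, of any cardinality. We write $r(x,y)=({}^xy,x^y)$ and
$\Lcal_x(y)={}^xy$. The retraction $\Ret(X,r)$ is the solution obtained by
identifying $x$ and $y$ when $\Lcal_x=\Lcal_y$, and $\mpl X$ is the least $m$ for
which $\Ret^m(X,r)$ has one element.

A \emph{left brace} is a set $G$ with an abelian group law $+$ and a group law
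$\circ$ such that each map $\lambda_a(b)=a\circ b-a$ is additive. Then
$\lambda_a\lambda_b=\lambda_{a\circ b}$. We write $a^{-1}$ for the inverse in
$(G,\circ)$ and put $a*b=\lambda_a(b)-b$. The associated symmetric group is the
solution on $G$ given by ${}^ab=\lambda_a(b)$ and
$a^b=({}^ab)^{-1}\circ a\circ b$. Its level is denoted by $\mpl G$.

For subsets $I,J$, let $I*J$ be the additive span of the elements $u*v$ with
$u\in I$, $v\in J$. An \emph{ideal} is an additive subgroup $I$ containing $G*I$
and $I*G$. It is normal in $(G,\circ)$, and $a+I=a\circ I$ for all $a$. If $I,J$
are ideals, then $I*J$ is $\lambda$-invariant and $I*G$ is an ideal. Put
$G^{(1)}=G$ and $G^{(k+1)}=G^{(k)}*G$.

\begin{facts}\label{facts}
\begin{enumerate}
\item \cite{Ru07} If $*$ is additive in both variables, then $(G,+,*)$ is a
radical ring. Conversely, a radical ring is a brace with $a\circ b=a+b+ab$.
\item \cite[Proposition 6]{CGS17}, \cite{GI} One has $\mpl G\leq m$ if and only
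if $G^{(m+1)}=0$.
\item \cite{ESS,LYZ,GI} The additive group of $G(X,r)$ is free abelian on $X$.
The permutation group $\Gcal=\Gcal(X,r)$ is the quotient brace of $G(X,r)$ by the
kernel of its action on $X$, and this kernel is an abelian group. The elements
$\Lcal_x$ generate $(\Gcal,+)$, and $\lambda_g(\Lcal_x)=\Lcal_{g(x)}$ for
$g\in\Gcal$.
\item \cite[Theorem 5.15]{GI} For $|X|\geq2$ one has
$\mpl\Gcal\leq\mpl X\leq\mpl\Gcal+1$. The second inequality is an equality if
every $x\in X$ is fixed by some $\Lcal_y$, $y\in X$.
\end{enumerate}
\end{facts}

We transport $\lambda$ and $+$ by the inversion of $(G,\circ)$:
\[
\sigma_a(b)=\bigl(\lambda_a(b^{-1})\bigr)^{-1},\qquad
a\oplus b=(a^{-1}+b^{-1})^{-1}.
\]
Then $\sigma$ is an action of $(G,\circ)$ by automorphisms of $(G,\oplus)$. A
$\lambda$-invariant additive subgroup is closed under inversion, so it is
$\sigma$-invariant. Moreover $b^a=\sigma_a^{-1}(b)$, because
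$(b^a)^{-1}=a^{-1}\circ(b^{-1}+a)=\lambda_{a^{-1}}(b^{-1})$. Hence the conditions
of \cite{GI} take the following form.

\begin{definition}
A left brace satisfies \Raut{} if every $\sigma_a$ is additive. It satisfies
\lri{} if $\sigma_a=\lambda_a$ for every $a$.
\end{definition}

Clearly \lri{} implies \Raut{}, and both pass to subbraces and quotients.

\begin{lemma}\label{basic}
In every left brace,
\begin{gather}
x\oplus y=\sigma_y(x)\circ y=\sigma_x(y)+\sigma_y(x),\label{oplus}\\
\sigma_x(y)=\lambda_{\sigma_y(x)}(y).\label{sigmalambda}
\end{gather}
\end{lemma}

\begin{proof}
Put $z=x\oplus y$, $p=\sigma_y(x)$ and $q=\sigma_x(y)$. Inverting
$z^{-1}=y^{-1}\circ\lambda_y(x^{-1})$ gives $z=p\circ y$, and likewise
$z=q\circ x$. Therefore $\lambda_z(x^{-1})=\lambda_q(-x)=q-z$ and
$\lambda_z(y^{-1})=p-z$. The sum of these is $\lambda_z(z^{-1})=-z$, so $z=p+q$.
Finally $\lambda_p(y)=z-p=q$.
\end{proof}

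\section{The radical ring attached to a brace with condition Raut}
\label{reduction}

Throughout this section $G$ is a left brace with \Raut{}.

\begin{notation}
We put $W=G^{(2)}$, and we use the following elements of $\End(G,+)$:
\[
\ell_x=\lambda_x-\id,\qquad s_x=\sigma_x-\id,\qquad N_x=\sigma_x-\lambda_x.
\]
For a map $F\colon G\to\End(G,+)$, its second difference is
\[
\partial_{x,y}F(c)=F(c+x+y)-F(c+x)-F(c+y)+F(c).
\]
We set $\Delta(x,y)=\partial_{x,y}\lambda(0)$ and
$\Delta'(x,y)=\partial_{x,y}\sigma(0)$.
\end{notation}

Thus $\Delta(x,y)z=(x+y)*z-x*z-y*z$, and $G$ is two-sided exactly when
$\Delta=0$.

\subsection{Second differences of the two actions}

Since $\sigma_c$ preserves $+$, the map $\lambda_c$ preserves $\oplus$. So both
maps preserve both operations. For $\varphi=\lambda_c$ or $\varphi=\sigma_c$ put
\[
d_\varphi(x,y)=\sigma_{\varphi x}(\varphi y)-\varphi\sigma_x(y).
\]
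By \eqref{oplus},
\begin{equation}\label{skew}
d_\varphi(x,y)+d_\varphi(y,x)=(\varphi x\oplus\varphi y)-\varphi(x\oplus y)=0.
\end{equation}
As $d_\varphi$ is additive in $y$, it is also additive in $x$. Everything in this
section rests on this observation.

\begin{proposition}\label{defect}
For all $c,x,y\in G$ one has $2N_c=0$ and
$\partial_{x,y}\sigma(c)=\Delta'(x,y)\lambda_c$.
\end{proposition}

\begin{proof}
Let $S(x)=\sigma_x(x)=(-x)^{-1}$. This is a bijection with
$S(x+y)=S(x)\oplus S(y)$ and $S\lambda_c=\sigma_cS$. For $d=d_{\lambda_c}$ we get
$d(x,x)=N_cS(x)$. Since $d$ is biadditive and skew-symmetric, the map
$x\mapsto d(x,x)$ is additive and is killed by $2$. Hence $2N_c=0$ and
$N_c(u\oplus v)=N_cu+N_cv$ for all $u,v$. By \eqref{oplus}, the last equality says
that $N_cs_uv=-N_cs_vu$. The right-hand side is additive in $u$, so
$N_c\Delta'(x,y)=0$.

The additivity of $d$ in its first variable gives
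$\lambda_c\Delta'(x,y)=\Delta'(\lambda_cx,\lambda_cy)\lambda_c$. Taking second
differences in $\sigma_{c+\lambda_cx}=\sigma_c\sigma_x$, we obtain
\[
\partial_{\lambda_cx,\lambda_cy}\sigma(c)=\sigma_c\Delta'(x,y)
=\lambda_c\Delta'(x,y)=\Delta'(\lambda_cx,\lambda_cy)\lambda_c .\qedhere
\]
\end{proof}

\begin{lemma}\label{difference}
Let $F\colon G\to\End(G,+)$ and $D(x,y)=\partial_{x,y}F(0)$. Suppose that
$\partial_{x,y}F(c)=D(x,y)\lambda_c$ for all $c,x,y$. Then, for $w\in W$:
\begin{enumerate}
\item $D(x,y)\ell_z$ is symmetric in $x,y,z$;
\item $D(x,y)\lambda_{c+w}=D(x,y)\lambda_c$, and so $D(x,y)$ vanishes on
$G^{(3)}$;
\item $D(w,y)$ vanishes on $W$, and $D(x+w,y)=D(x,y)+D(w,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $D(x,y)\ell_z$ is a third difference of $F$.

(2) The hypothesis can be written as
\begin{equation}\label{shift}
D(x,y)\lambda_c=D(x+c,y)-D(c,y).
\end{equation}
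Multiplying by $\lambda_e$ on the right, we find
\[
D(x,y)\lambda_c\lambda_e=\partial_{x+c,y}F(e)-\partial_{c,y}F(e)
=\partial_{x,y}F(c+e)=D(x,y)\lambda_{c+e}.
\]
So right multiplication by the $\lambda_c$ is an action of $(G,+)$ on the
additive span of the operators $D(x,y)$. In this action $c\circ e$ and $c+e$ act
alike. Hence $c*e$ acts trivially, and so does $W$.

(3) By (1) and (2), $D(w,y)\ell_z=D(z,y)\ell_w=0$, and the images of the $\ell_z$
span $W$. The second claim is \eqref{shift} with $c=w$.
\end{proof}

\begin{proposition}\label{lambdadiff}
For all $c,x,y\in G$ one has $\partial_{x,y}\lambda(c)=\Delta(x,y)\lambda_c$. In
particular, Lemma \ref{difference} holds for $D=\Delta$.
\end{proposition}

\begin{proof}
Fix $z\in G$ and let $\rho=\sigma_z^{-1}$. This map is additive and induces the
identity on $G/W$. By \eqref{sigmalambda}, $\lambda_x(z)=\sigma_{\rho x}(z)$ for
all $x$. Proposition \ref{defect} and Lemma \ref{difference}(2) for $D=\Delta'$
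now give
\[
\partial_{x,y}\lambda(c)\,z=\Delta'(\rho x,\rho y)\lambda_{\rho c}z
=\Delta'(\rho x,\rho y)\lambda_cz .
\]
By Lemma \ref{difference}(3), $\Delta'(\rho x,\rho y)$ and $\Delta'(x,y)$ agree on
$W$. The case $c=0$, $z\in W$ therefore shows that $\Delta(x,y)=\Delta'(x,y)$ on
$W$. For arbitrary $c$ and $z$ we get
\[
\partial_{x,y}\lambda(c)\,z-\Delta(x,y)z=\Delta'(\rho x,\rho y)(c*z)
=\Delta(x,y)(c*z).\qedhere
\]
\end{proof}

Put $t(x,y)=\lambda_x\lambda_y-\lambda_{x+y}$. Since
$\lambda_x\lambda_y=\lambda_{x+y+x*y}$, we have
\begin{equation}\label{t}
t(x,y)=\ell_x\ell_y-\Delta(x,y)=\ell_{x*y}+\Delta(x+y,x*y).
\end{equation}

\begin{lemma}\label{tlemma}
The operator $t(x,y)$ is additive in $x$ and agrees with $\ell_{x*y}$ on $W$.
Moreover,
\begin{equation}\label{star}
\ell_c\,t(x,y)=t(c*x,y)-\Delta(\lambda_cx,c*y).
\end{equation}
\end{lemma}

\begin{proof}
The additivity is a restatement of Proposition \ref{lambdadiff}. The second claim
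follows from \eqref{t} and Lemma \ref{difference}(3).

Taking second differences in $\lambda_c\lambda_x=\lambda_{c+\lambda_cx}$ gives
$\lambda_c\Delta(x,y)=\Delta(\lambda_cx,\lambda_cy)\lambda_c$. By Lemma
\ref{difference}(3),
\[
\Delta(\lambda_cx,\lambda_cy)=\Delta(x,y)+\Delta(c*x,y)+\Delta(\lambda_cx,c*y),
\]
and the last two terms are unchanged by right multiplication by $\lambda_c$. As
$\Delta(x,y)\ell_c=\Delta(c,x)\ell_y$, it follows that
\[
\ell_c\Delta(x,y)=\Delta(c,x)\ell_y+\Delta(c*x,y)+\Delta(\lambda_cx,c*y).
\]
Subtract this from $\ell_c\ell_x\ell_y$ and use
$t(c,x)\ell_y=\ell_{c*x}\ell_y$ to obtain \eqref{star}.
\end{proof}

\subsection{The series $G^{(k)}$}

\begin{lemma}\label{ideals}
For all ideals $I,J$ one has $(I*G)*J=(J*G)*I$. In particular,
$G^{(k+2)}=W*G^{(k)}$ for $k\geq1$.
\end{lemma}

\begin{proof}
By \eqref{sigmalambda}, $s_u(y)=\sigma_y(u)*y$. Hence, for ideals $K$ and $K'$,
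the subgroup $K*K'$ is spanned by the elements $s_u(y)$ with $u\in K$, $y\in K'$.

Let $L=(J*G)*I$, and take $x\in I$, $y\in J$, $c\in G$. By \eqref{oplus},
$\sigma_c(x)\circ c=\sigma_x(c)\circ x$, so
\[
d_{\sigma_c}(x,y)=(\sigma_{\sigma_x(c)}-\sigma_c)\,\sigma_x(y).
\]
We have $\sigma_y(c)=c\circ u$ with $u\in J*G$. The same formula therefore gives
$d_{\sigma_c}(y,x)=\sigma_cs_u\sigma_y(x)\in L$. By \eqref{skew},
$d_{\sigma_c}(x,y)\in L$ as well.

Write $c\approx c'$ if $\sigma_c-\sigma_{c'}$ maps $J$ into $L$. This equivalence
relation is preserved by left multiplication in $(G,\circ)$. We have just shown
that $\sigma_x(c)\approx c$ for $x\in I$. By \eqref{sigmalambda}, also
$\lambda_x(c)\approx c$ for $x\in I$. Then, for every $b\in G$,
\[
b+\lambda_x(c)=b\circ\lambda_{b^{-1}\circ x\circ b}(\lambda_b^{-1}c)
\approx b\circ\lambda_b^{-1}(c)=b+c .
\]
So adding $x*c$ to an element does not change its class. Thus $u\approx0$ for all
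$u\in I*G$, which means that $(I*G)*J\subseteq L$. The reverse inclusion follows
by symmetry.
\end{proof}

\begin{proposition}\label{ring}
The set $U=\{u\in W\mid u*W=0\}$ is an ideal, and $R=G/U$ is a radical ring with
respect to $*$. The rule $u\cdot w=u*w$ defines a biadditive action of $R^2=W/U$
on $W$, and
\begin{equation}\label{module}
x*(u\cdot w)=(xu)\cdot w,\qquad u\cdot(x*w)=(ux)\cdot w
\qquad(x\in G,\ u\in R^2,\ w\in W).
\end{equation}
Moreover, $G^{(4)}=R^2\cdot W$, and $G^{(k)}\subseteq R^{k-2}\cdot W$ for all
$k\geq4$.
\end{proposition}

Here and below, juxtaposition of elements of $G$ denotes the product of their
images in the ring $R$.

\begin{proof}
Let $u,u'\in W$ and $x\in G$. By \eqref{t} and Lemma \ref{difference}(3), the
following hold on $W$:
\[
\ell_{u+u'}=\ell_u+\ell_{u'},\qquad \ell_x\ell_u=\ell_{x*u},\qquad
\ell_u\ell_x=\ell_{u*x}.
\]
So $U$ is an ideal and \eqref{module} holds. By Lemma \ref{tlemma}, the
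restriction of $\ell_{x*y}$ to $W$ is additive in $x$. Hence $*$ is biadditive
modulo $U$, and $R$ is a radical ring.

Lemma \ref{ideals} gives $G^{(4)}=W*W=R^2\cdot W$ and
$G^{(k+2)}=R^2\cdot G^{(k)}$ for $k\geq2$. So it remains to prove that
$G^{(5)}\subseteq R^3\cdot W$.

We claim that $G*G^{(3)}\subseteq G^{(4)}$. To see this we may assume that
$G^{(4)}=0$. Let $w\in W$. Then $\ell_{w*y}=0$, so $\lambda_{w\circ y}$ and
$\lambda_{w+y}$ coincide, that is, $t(w,y)=0$. Also $\ell_w\ell_y=0$, since
$W*W=0$. By \eqref{t}, $\Delta(w,y)=0$. Thus $\ell_w$ is additive in $w\in W$, and
$t(x,y)=\ell_{x*y}$. Now \eqref{star} gives $\ell_c\ell_{x*y}=0$, which proves the
claim.

Finally, $G^{(5)}$ is spanned by the elements $(xy)\cdot v=t(x,y)v$ with
$v\in G^{(3)}$. By Lemma \ref{difference}(2), such an element equals $x*(y*v)$.
It lies in $G*G^{(4)}=R^3\cdot W$.
\end{proof}

\section{Radical rings with condition Raut}\label{rings}

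The idea of expressing \lri{} and \Raut{} by identities of a radical ring comes
from \cite{CGS18}, and part (4) below is contained in \cite[Theorem 4.3]{CGS18}.
We derive the identities in the form that we need. Computations take place in the
ring obtained by adjoining a unit.

\begin{lemma}\label{ringlemma}
Let $R$ be a radical ring whose brace satisfies \Raut{}.
\begin{enumerate}
\item A product of five or more elements of $R$ does not depend on the order of
the factors.
\item $2R^5=0$, and $b^2c^2R^3=0$ for all $b,c\in R$.
\item $b^2(c^2ax+a^2xc+x^2ca)=0$ for all $a,b,c,x\in R$.
\item If the brace satisfies \lri{}, then $aca=0$ for all $a,c\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse of $a$ in $(R,\circ)$ is $-a(1+a)^{-1}$, and $\lambda_c(a)=(1+c)a$.
This gives
\begin{equation}\label{mobius}
\sigma_c(a)=(1+c)\,h(a),\qquad h(a)=a(1-ca)^{-1}=(1-ac)^{-1}a .
\end{equation}
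So \lri{} means that $h(a)=a$, which proves (4). Condition \Raut{} means that the
bijection $h$ is additive for every $c$. The opposite ring has the same maps $h$,
so it satisfies \Raut{} too.

One has $h(a+b)-h(a)=(1-ac)^{-1}b(1-ca-cb)^{-1}$. Equating this with $h(b)$ and
multiplying by $1-ca-cb$ on the right, we get $b+h(a)cb=b-h(b)ca$. Thus
\begin{equation}\label{beta}
h(a)cb+h(b)ca=0 .
\end{equation}

(1) The map $\beta(a,b)=h(a)cb$ is skew-symmetric and
$\beta(a,bx)=\beta(a,b)x$. Hence also $\beta(ax,b)=\beta(a,b)x$. Computing
$\beta(ax,by)$ in two ways gives $\beta(a,b)(xy-yx)=0$. Therefore $R^3[R,R]=0$,
and $[R,R]R^3=0$ by passing to the opposite ring. Now put $b=(xy-yx)z$ in
\eqref{beta}. The second term lies in $[R,R]R^3=0$, so $R^2[R,R]R=0$. Likewise
$R[R,R]R^2=0$.

(2) Let $p=abcxy$. Multiply \eqref{beta} by $xy$ and clear the denominators,
using (1). This gives $p(2-ac-bc)=0$. Next replace $b$ by $bx$ in \eqref{beta} and
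multiply by $y$. This gives $p(2-ac-bxc)=0$. The difference is $p\,bc(1-x)=0$, so
$b^2c^2axy=0$. Then also $2p=p(ac+bc)=0$.

(3) By (1) and (2), identity \eqref{beta} reduces to
\[
acb+bca=a^2c^2b+ab^2c^2 .
\]
Multiply this by $x$ on the right, and subtract the same identity with $bx$ in
place of $b$. Since $ab^2x^2c^2=0$, we obtain $bcax-bxca=b^2c^2ax$. Summing over
the three cyclic permutations of $(c,a,x)$ proves (3).
\end{proof}

\section{A finitely generated symmetric group with condition Raut has finite
multipermutation level}\label{mainsec}

\begin{theorem}\label{main}
Let $G$ be a left brace satisfying \Raut{}.
\begin{enumerate}
\item The group $(G,\circ)$ is solvable and $\sol G\leq3$. If $\mpl G\leq3$, then
$\sol G\leq 2$.
\item One has $2G^{(7)}=0$. If $G$ is generated, as an ideal of itself, by $n$
elements, then
\[
\mpl G\leq\max\{n+2,7\}.
\]
\item If $G$ satisfies \lri{}, then $2G^{(5)}=0$, and the bound in {\rm(2)}
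improves to $\max\{n,4\}$.
\item If $(G,+)$ has no elements of order two, then $G$ satisfies \lri{} and
$\mpl G\leq4$.
\end{enumerate}
The bounds $\sol G\leq3$ in {\rm(1)} and $\mpl G\leq4$ in {\rm(4)} are attained.
The bound in {\rm(2)} is attained for every $n\geq1$, and the bound in {\rm(3)}
for every $n\geq3$, by braces which are generated by at most $n$ elements as
braces.
\end{theorem}

We need two lemmas. Let $R$ be the ring of Proposition \ref{ring}. It is a
quotient of $G$, so Lemma \ref{ringlemma} applies to it. For $k\geq5$ and
$x_1,\dots,x_k\in G$ put
\[
q_k(x_1,\dots,x_k)=(x_1\cdots x_{k-2})\cdot(x_{k-1}*x_k).
\]
By Proposition \ref{ring}, $G^{(k)}$ lies in the additive span of the values of
$q_k$. The map $q_k$ is additive in its first $k-2$ variables and depends only on
their images in $R$. Also
\begin{equation}\label{merge}
q_{k+1}(x_1,x_2,x_3,\dots,x_{k+1})=q_k(x_1x_2,x_3,\dots,x_{k+1}).
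\end{equation}
Once $q_k$ is known to be symmetric, it is a multiadditive map on $R$. Then
$q_{k+1}$ is symmetric in its first $k-1$ and in its last $k-1$ variables, so it
is symmetric too.

\begin{lemma}\label{qraut}
For $k\geq7$ the map $q_k$ is symmetric and $2q_k=0$. For $k\geq8$ it vanishes on
all tuples of the form $(b,b,c,c,x_5,\dots,x_k)$.
\end{lemma}

\begin{proof}
Let $w\in W$ and $x\in G$. By \eqref{sigmalambda} and Lemma \ref{difference}(3),
\[
\sigma_x(w)=\lambda_{x+s_wx}(w)=\lambda_x(w)+(s_wx)\cdot w .
\]
Hence $w\mapsto(s_wx)\cdot w$ is additive on $W$. By \eqref{mobius}, the image of
$s_wx$ in $R$ is $wx+(1+w)xwx(1-wx)^{-1}$. Choose $x$ with image $x_3x_4x_5$. Then
$xwx=0$ by Lemma \ref{ringlemma}(1),(2). So $w\mapsto(wx)\cdot w$ is additive,
that is, $(wx)\cdot w'=-(w'x)\cdot w$ for $w,w'\in W$. Therefore
\[
q_7(x_1,\dots,x_7)=-q_7(x_6,x_7,x_3,x_4,x_5,x_1,x_2).
\]
By Lemma \ref{ringlemma}, $2q_7=0$ and $q_7$ is symmetric in its first five
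variables. These permutations and $(1\,6)(2\,7)$ generate $S_7$. This proves the
first assertion.

Fix $b,z_1,\dots,z_5$ and put $e_i=q_8(b,b,z_i,z_1,\dots,z_5)$. By symmetry, any
six of the arguments may be moved to the first six places. So Lemma
\ref{ringlemma}(3) gives $e_i+e_j+e_l=0$ for any three distinct indices. It
follows that the $e_i$ are all equal and that $3e_1=0$. As $2e_1=0$, they all
vanish. This settles $k=8$, and larger $k$ follow from \eqref{merge}.
\end{proof}

\begin{lemma}\label{qlri}
Suppose that $G$ satisfies \lri{}. For $k\geq5$ the map $q_k$ is symmetric,
$2q_k=0$, and $q_k$ vanishes whenever two arguments coincide.
\end{lemma}

\begin{proof}
Now \eqref{sigmalambda} reads $\lambda_y(x)=\lambda_{\lambda_x(y)}(x)$. Hence
\[
t(x,y)x=\lambda_x\bigl(\lambda_y-\lambda_{\lambda_x^{-1}(y)}\bigr)x=0 .
\]
Since $t(x,y)$ is additive in $x$, we get $t(x,y)z=-t(z,y)x$. In particular,
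\begin{equation}\label{flip}
t(w,y)z=-(zy)\cdot w\qquad(w\in W,\ y,z\in G).
\end{equation}
Taking $z\in W$ here, and using the identity $aba=0$ of $R$, we obtain
\[
q_5(a,b,c,d,e)=-q_5(d,e,c,a,b)=-q_5(c,b,a,d,e).
\]
So $q_5$ is a multiadditive map on $R$. It changes sign under each transposition
of the places $1,3,4$, and it is invariant under $(2\,5)$.

By \eqref{merge}, $q_6$ changes sign under $(4\,5)$ and is invariant under
$(3\,6)$. The identity $aba=0$ shows that it changes sign under $(1\,3)$,
$(2\,4)$ and $(1\,4)$. These five transpositions generate $S_6$, where they are
all conjugate. Hence $2q_6=0$ and $q_6$ is symmetric. It vanishes when $x_1=x_3$,
and so whenever two arguments coincide. This proves the lemma for $k\geq6$. It
also shows that a value of $q_5$ with a product in one place is the value of $q_6$
on the six factors.

Let $w=a*b$ and $x'=\lambda_c(x)$. Put $y=w$ in \eqref{star} and apply both sides
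to $x$. The left-hand side is zero, so
\[
t(c*x,w)x=\Delta(c*w,x')x=(c*w)*(x'*x)-t(c*w,x')x .
\]
By \eqref{flip} and \eqref{module}, this says that
\[
q_5(x,a,b,c,x)+q_5(c,a,b,x',x)+q_5(x,x',c,a,b)=0 .
\]
The image of $x'$ in $R$ is $x+cx$. The terms coming from $cx$ are values of $q_6$
with a repeated argument, so we may replace $x'$ by $x$. Then the first two terms
cancel, and $q_5(x,x,c,a,b)=0$. Thus $q_5$ changes sign under $(1\,2)$ as well.
Since it is invariant under $(2\,5)$, we conclude as for $q_6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The operations $+$ and $\circ$ coincide on $G/W$ and on $W/G^{(4)}$, since
$G^{(4)}=W*W$. So the derived series of $(G,\circ)$ satisfies $G'\subseteq W$ and
$G''\subseteq G^{(4)}$. This proves the second assertion.

By Lemma \ref{ringlemma}(1), the ring $R^2$ is commutative modulo the ideal
$Z=\{z\in R\mid zR=0\}$. Hence the image of $G''$ in $R$ lies in $Z$. Let
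$g,g'\in G''$, and write $g'=\sum u_i\cdot w_i$ with $u_i\in R^2$, $w_i\in W$.
Then $g*g'=\sum(gu_i)\cdot w_i=0$. So $g\circ g'=g+g'$, and $G''$ is abelian.

(2) Lemma \ref{qraut} gives $2G^{(7)}=0$. Let $y_1,\dots,y_n$ generate $G$ as an
ideal. Their images generate $R$ as a ring ideal, so every element of $R$ is an
integer combination of products having some $y_i$ as a factor. Let
$k\geq\max\{n+3,8\}$. By symmetry and \eqref{merge}, every value of $q_k$ is an
integer combination of elements
\[
q_l(y_{i_1},\dots,y_{i_k},z_1,\dots,z_{l-k}),\qquad l\geq k .
\]
Among $k\geq n+3$ indices from $\{1,\dots,n\}$ there are two disjoint pairs of
equal ones. By Lemma \ref{qraut}, $q_k=0$. Hence $G^{(k)}=0$, and Facts
\ref{facts}(2) apply.

(3) Argue in the same way with Lemma \ref{qlri} and $k=\max\{n+1,5\}$. One pair of
equal indices now suffices.

(4) Proposition \ref{defect} gives $N_c=0$, which is \lri{}. Then $G^{(5)}=0$ by
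(3).

Sharpness is shown in Examples \ref{ex128}, \ref{exring} and \ref{exprelie}.
\end{proof}

\section{A finite solution whose permutation group satisfies Raut is a
multipermutation solution}\label{solutions}

\begin{theorem}\label{solthm}
Let $(X,r)$ be a solution, $|X|\geq2$, such that $\Gcal=\Gcal(X,r)$ satisfies
\Raut{}.
\begin{enumerate}
\item The group $G(X,r)$ is solvable, of solvable length at most $4$.
\item If $(\Gcal,+)$ has no elements of order two, then $\mpl X\leq5$.
\item If $\Gcal$ has $n<\infty$ orbits in $X$, then $\mpl X\leq\max\{n+3,8\}$.
\item If $X$ is finite, then
\[
\mpl X\leq\max\bigl\{8,\ \lceil\log_2\log_2|X|\rceil+2\bigr\}.
\]
For every $j\geq6$, equality holds for some solution with $|X|=2^{2^j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $Y=\{\Lcal_x\mid x\in X\}$ is $\lambda$-invariant and generates
$(\Gcal,+)$. So the elements $\Lcal_x$, with one $x$ chosen from each orbit,
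generate $\Gcal$ as an ideal. Parts (1)--(3) now follow from Theorem \ref{main}
and Facts \ref{facts}.

(4) We may assume that $\mpl\Gcal\geq8$. Let $R$ and $q_k$ be attached to the
brace $\Gcal$. By the proof of Theorem \ref{main}(2), there is a largest $m$ with
$q_m\neq0$, and $m\geq\mpl\Gcal$. Put $N=m-2\geq6$. Choose
$v,y_0,y_1,\dots,y_N\in Y$ with
\[
q_m(v,y_0,y_1,\dots,y_N)\neq0,
\]
taking $y_0=v$ if this is possible. Then
\begin{equation}\label{repeat}
q_m(v,y_0,z_1,\dots,z_N)=0\quad\text{whenever two of }z_1,\dots,z_N\in Y
\text{ coincide}.
\end{equation}
Indeed, if $y_0=v$, this is Lemma \ref{qraut}. Otherwise it follows from symmetry
and the choice made.

For $S\subseteq\{1,\dots,N\}$ let $y_S$ be the product of the $y_i$, $i\in S$, in
increasing order. For $1\leq i\leq N-1$ consider two families of products of
length $i+1$ in $Rv$:
\[
A_i=(y_Sv)_{|S|=i},\qquad B_i=(y_0y_Sv)_{|S|=i-1}.
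\]
Given a member $u$ of one of them, list the $m-i-1\geq2$ entries of
$(v,y_0,\dots,y_N)$ not used in $u$ as $z_1,\dots,z_p$. Define an additive map on
$R^2$ by
\[
\phi_u(a)=(az_1\cdots z_{p-2})\cdot(z_{p-1}*z_p).
\]
Then $\phi_u(u)\neq0$. By \eqref{repeat}, $\phi_u$ kills the other members of the
family of $u$. It also kills $R^{i+2}$, because $q_{m+1}=0$.

Put $h=\lfloor N/2\rfloor$. Take the union of the families $A_i$ for $i\leq h$ and
$B_i$ for $i>h$. Two distinct subfamilies have distinct sums: apply $\phi_u$,
where $u$ is a shortest product belonging to just one of them. The union has
\[
\sum_{i=1}^{h}\binom Ni+\sum_{i=h}^{N-2}\binom Ni
=2^N-N-2+\binom Nh>2^N
\]
members, so $|Rv|>2^{2^N}$. The $\lambda$-orbit of $v$ lies in $Y$ and maps onto
the subset $v+Rv$ of $R$. Therefore $|X|>2^{2^{m-2}}$, and
\[
\mpl X\leq m+1\leq\lceil\log_2\log_2|X|\rceil+2 .
\]
Equality is realized in Example \ref{exsol}.
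\end{proof}

The following criteria extend \cite[Theorem 8.2 and Corollary 8.7]{GI} to
solutions which need not be square-free. Part (1) also removes the assumption that
$(X,r)$ satisfies \lri{} from \cite[Theorem 3.1(4)]{CGS18}.

\begin{corollary}\label{criteria}
Let $(X,r)$ be a solution.
\begin{enumerate}
\item The brace $G(X,r)$ satisfies \Raut{} if and only if $\mpl G(X,r)\leq2$.
\item If $X$ is finite, then $\mpl X<\infty$ if and only if one of the derived
permutation groups $\Gcal(\Ret^j(X,r))$, $j\geq0$, satisfies \Raut{}.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The additive group of $G(X,r)$ is torsion-free, so \Raut{} is equivalent to
\lri{} by Theorem \ref{main}(4). By \cite[Theorem 3.1]{CGS18}, $G(X,r)$ satisfies
\lri{} exactly when its level is at most $2$.

(2) For sufficiency, apply Theorem \ref{solthm} to $\Ret^j(X,r)$. For necessity,
take $j=\mpl X$.
\end{proof}

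\section{The bounds are attained}\label{examples}

\begin{example}[A one-generator brace of level $7$]\label{ex128}
Let $(G,+)$ be the ideal $(\xi)$ of $\F_2[\xi]/(\xi^8)$. Write $a=\sum a_i\xi^i$,
and put $\eta=\xi^6+\xi^7$ and $f(a)=a_3+a_1a_2\in\F_2$. Define
\[
\lambda_a(b)=(1+a)\bigl(b+f(a)b_1\eta\bigr),\qquad a\circ b=a+\lambda_a(b).
\]
In this example juxtaposition is the product of truncated polynomials. Each
$\lambda_a$ is an additive bijection. From $a\circ b\equiv a+b+ab\pmod{\xi^6}$ we
get $f(a\circ b)=f(a)+f(b)$. Since $b\eta=b_1\xi^7$, both $\lambda_a\lambda_b(c)$
and $\lambda_{a\circ b}(c)$ equal
\[
(1+a)\Bigl((1+b)c+\bigl(f(a)+(1+b)f(b)\bigr)c_1\eta\Bigr).
\]
So $G$ is a left brace of order $128$, with $a^{-1}=a/(1+a)+f(a)a_1\eta$.

We verify \Raut{}. The element $b=\lambda_c(a^{-1})$ satisfies
\[
b=(1+c)\Bigl(\frac a{1+a}+\bigl(f(a)+f(c)\bigr)a_1\eta\Bigr),\qquad
f(b)=f(a)+c_1a_2+c_2a_1 .
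\]
Inverting it gives
\[
\sigma_c(a)=\frac{(1+c)a}{1+ca}
+\bigl(cf(a)+(1+c)f(c)+c_1a_2+c_2a_1\bigr)a_1\eta .
\]
The first summand is $(1+c)(a+ca^2+c^2a^3+c^3a^4)$, where
\[
a^3\equiv a_1\xi^3+a_1a_2\xi^4+(a_1a_2+a_1a_3)\xi^5\pmod{\xi^6}.
\]
Up to additive functions of $a$, each of the two summands equals
$c_1(a_1a_2\xi^6+a_1a_3\xi^7)$. Hence $\sigma_c$ is additive.

Finally, $a*b=ab+(1+a)f(a)b_1\eta$, and $f$ vanishes on $(\xi^4)$. It follows that
$G^{(k)}=(\xi^k)$ for all $k$, so $\mpl G=7$. As $\xi*\xi^j=\xi^{j+1}$, the brace
is generated by $\xi$. This shows that Theorem \ref{main}(2) is sharp for
$n\leq5$.
\end{example}

\begin{example}[Commutative algebras]\label{exring}
Let $R_n$ be the maximal ideal of
\[
\F_2[y_1,\dots,y_n]/(y_1^4,y_2^2,\dots,y_n^2).
\]
Every square in $R_n$ is $0$ or $y_1^2$. So $c^2a^2=0$, and \eqref{mobius} becomes
$\sigma_c(a)=(1+c)(a+ca^2)$, which is additive in $a$. The longest nonzero
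monomial is $y_1^3y_2\cdots y_n$, so $\mpl R_n=n+2$. Hence Theorem \ref{main}(2)
is sharp for $n\geq5$.

In the maximal ideal of the exterior algebra
$\F_2[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$ all squares vanish. This familiar brace
satisfies \lri{} and has level $n$, so Theorem \ref{main}(3) is sharp for
$n\geq4$. With infinitely many variables its level is infinite, so finite
generation cannot be dropped.
\end{example}

\begin{example}[Extremal solutions]\label{exsol}
Let $R=R_n$ and let $M=\F_2\oplus R$ be the whole algebra. The group $M\times R$
is a left brace with
\[
\lambda_{(u,a)}(u',a')=\bigl((1+a)u',(1+a)a'\bigr).
\]
The subset $X=(\{0\}\times R)\cup((1+R)\times\{0\})$ is $\lambda$-invariant, so it
carries a solution. The inclusion of $X$, followed by the projection to $R$,
extends to a brace epimorphism $G(X,r)\to R$ \cite{LYZ}. The action of $G(X,r)$ on
$X$ factors through it, and $R$ acts faithfully on $1+R$. Hence
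$\Gcal(X,r)\cong R$. Since $\Lcal_{(0,0)}=\id$, Facts \ref{facts}(4) give
$\mpl X=n+3$, while $|X|=2|R|=2^{2^{n+1}}$. For $n\geq5$ this is equality in
Theorem \ref{solthm}(4).
\end{example}

\begin{example}[A torsion-free brace of level $4$ and solvable length $3$]
\label{exprelie}
Let $V=\mathbb{Q}^3$, with basis $e_1,e_2,e_3$. Let $[abc]$ be the determinant of
$a,b,c\in V$, and let $\varepsilon(a)$ be the first coordinate of $a$. Take the
components of degrees $1,2,3$ of the free non-associative algebra on $V$, and add
the line $\mathbb{Q}\zeta$ in degree $4$. Products of degree greater than $4$ are
zero, and for $a,b,c,d\in V$ we set
\begin{gather*}
a(b(cd))=a((bc)d)=(ab)(cd)=-[bcd]\varepsilon(a)\zeta,\qquad
((ab)c)d=[abc]\varepsilon(d)\zeta,\\
(a(bc))d=\bigl([abc]\varepsilon(d)-[bcd]\varepsilon(a)
-[acd]\varepsilon(b)\bigr)\zeta .
\end{gather*}
Write $\langle x,y,z\rangle=(xy)z-x(yz)$. These formulas give
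\begin{gather*}
d\langle a,b,c\rangle=\langle a,b,cd\rangle=0,\qquad
\langle a,b,c\rangle d=\bigl([bcd]\varepsilon(a)+[acd]\varepsilon(b)\bigr)\zeta,\\
\langle ab,c,d\rangle=\langle c,ab,d\rangle
=\bigl([abc]\varepsilon(d)+[bcd]\varepsilon(a)\bigr)\zeta,\\
((ab)c)d+(dc)(ab)=0,\qquad (a(bc))d+(d(bc))a=0 .
\end{gather*}
In particular, the elements $\langle a,b,c\rangle-\langle b,a,c\rangle$ and
$(ab)c+(cb)a$ are annihilated by $V$ on both sides. They span an ideal of degree
$3$. The quotient $A$ satisfies
\[
\langle x,y,z\rangle=\langle y,x,z\rangle,\qquad (xy)z+(zy)x=0
\qquad(x,y,z\in A).
\]
So $A$ is a nilpotent pre-Lie algebra. With the bracket $xy-yx$ one finds
$[[e_1,e_2],[e_1,e_3]]=4\zeta\neq0$.

We use the group of flows of Agrachev and Gamkrelidze \cite{AG}, in the form given
in \cite[Section 3]{Sm}. The map
$E(a)=a+\frac12aa+\frac16a(aa)+\cdots$ is a bijection of $A$. There is a left
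brace structure on $(A,+)$ in which $\lambda_{E(a)}$ is the exponential of left
multiplication by $a$. Moreover $E(a)\circ E(b)=E(C(a,b))$, where $C$ is the
Baker--Campbell--Hausdorff series.

From $E(a)^{-1}=E(-a)$ we obtain
\[
x^{-1}=-x+xx-\tfrac12\bigl(x(xx)+(xx)x\bigr)+\kappa(x)\zeta,
\]
where $\kappa(x)$ depends only on the component of $x$ in $V$. The two identities
of $A$ show that left multiplications are derivations of the product $xy+yx$. So
every $\lambda_c$ preserves this product. It also fixes $\zeta$ and does not change
the component in $V$. Hence $\lambda_c$ commutes with inversion, which is \lri{}.

Let $G$ be the subbrace generated by $g_i=E(e_i)$, $i=1,2,3$. The group commutator
$[[g_1,g_2],[g_1,g_3]]$ equals $E(4\zeta)\neq0$. By Theorem \ref{main},
$\sol G=3$ and $\mpl G=4$. Thus parts (1) and (4) of that theorem are sharp, and
so is part (3) for $n=3$.
\end{example}

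\section{Epilogue}

For left braces, or equivalently symmetric groups, with \Raut{}, we have
determined the following maxima.
\begin{enumerate}
\item The largest solvable length is $3$.
\item The largest level of an $n$-generator brace is $\max\{n+2,7\}$, for every
$n\geq1$.
\item The largest level in the absence of additive $2$-torsion is $4$.
\item Under \lri{}, the largest level of an $n$-generator brace is $\max\{n,4\}$,
for every $n\geq3$.
\item For $j\geq6$, the largest level of a solution of order $2^{2^j}$ whose
permutation group satisfies \Raut{} is $j+2$.
\end{enumerate}
We do not claim that the bound in (4) is attained for $n\leq2$. Nor do we claim
that the bounds in Theorem \ref{solthm}(1)--(3) are optimal, or that the bound in
Theorem \ref{solthm}(4) is attained for every value of $|X|$.

\end{document}
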